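\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\pagestyle{plain}

\title{Inelastic Collisions of Compactons\\ in a class of
Generalized Korteweg-de Vries Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the collision of two Khare-Cooper compactons of the
Cooper-Shepard-Sodano equation with $l=p+2$. For every real $p$ with
$0<p\le2$ we prove that the collision is inelastic when the ratio $\ep$ of
the amplitudes is small. The large compacton acts on the small one through an
explicit transmission coefficient, and the transmitted profile changes sign
and has unbounded support. The faster wave permanently gains a mass at least
of order $\ep^{p+2}$. If the solution is nonnegative, it gains a fixed
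fraction of the whole mass of the small compacton. The results hold for all
weak solutions, with a possible flux on their zero set, that obey the local
mass and energy inequalities. We show that such solutions exist for all time.
\newline
\newline
PACS numbers: 05.45.Yv, 02.30.Jr, 52.35.Sb
\end{abstract}

Khare and Cooper \cite{KC} found a family of compactons for the generalized
KdV equation of Cooper, Shepard and Sodano \cite{CSS},
\be
u_t=u^{l-2}u_x+\alpha\left(2u^pu_{xxx}+4pu^{p-1}u_xu_{xx}
+p(p-1)u^{p-2}u_x^3\right), \label{css}
\ee
when $l=p+2$, $0<p\le2$ and $\alpha>0$. Put $\nu=2/p$, $\kappa=1+p/2$ and
$w=|u|^{p/2}u$. After reflecting $x$ and rescaling $x$ and $t$,
eq.~(\ref{css}) reads
\be
u_t+J_x=0,\qquad
J=\kappa|u|^{p/2}\left(\frac{w_{xx}}{(\nu+1)^2}+w\right), \label{eq}
\ee
where we have continued the flux to negative $u$ as an odd function. The mass
and the Hamiltonian are
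\[
M=\int u^2dx,\qquad H=\int e\,dx,\qquad e=k-\frac{w^2}2,\qquad
k=\frac{w_x^2}{2(\nu+1)^2}.
\]
Let $b=\pi/2$ and $I=(-b,b)$, and let $Q=\cos^\nu x$ on $I$ and $Q=0$
elsewhere. The result of \cite{KC} is that $AQ(x-A^pt)$ is a solution for
every amplitude $A>0$, and that $-H(Q)=m/(p+2)$, where $m=M(Q)$.

Later analytical work has dealt mostly with single compactons. Their stability
was studied by Dey and Khare \cite{DK}. For $p=2$ the variational problem and
the linearized flow were treated by Germain, Harrop-Griffiths and Marzuola
\cite{GHM}, and spectral stability by Hakkaev, Ramadan and Stefanov
\cite{HRS}. What is known about collisions comes from simulations. Rosenau and
Hyman \cite{RH} saw that a collision in their $K(m,n)$ equations leaves a
ripple of both signs, and Mihaila et al.\ \cite{MCCS} saw the same for
eq.~(\ref{css}) with $p=1,2$. The recent analysis of the $K(m,m)$ ripple by
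Hyman \cite{Hy} rests on numerically supported hypotheses. We know of no
published proof that such a collision is inelastic. The closest theorems are
those of Martel and Merle \cite{MM} and Mu\~noz \cite{Mu} for two solitons of
very different sizes when the dispersion is linear.

Our aim here is to extend \cite{KC} from one compacton to two, for the whole
range $0<p\le2$. For $t\le0$ the function
$Q(x-t)+\ep Q(x-\pi-\ep^pt)$ is an exact solution. The supports touch at
$t=0$, so we take the initial value
\be
u_0=Q(x)+\ep Q(x-\pi),\qquad M_0=(1+\ep^2)m,\qquad
H_0=(1+\ep^{p+2})H(Q). \label{data}
\ee
In \cite{MM} the small soliton is very wide and survives almost unchanged.
Here the two waves have the same width, and we shall find that the small one
is distorted already at leading order.

No uniqueness theorem is known for these data, so we work with a class of
weak solutions. Fix a smooth $\Phi$ rising from $0$ to $1$ on $[0,1]$, with
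$\Phi'=\zeta_0^4$. Here $\zeta_0$ is smooth, positive exactly on $(0,1)$, and
increasing, constant and decreasing on the three thirds of that interval. By a
{\em weight} we mean
\[
\phi(t,x)=\Phi\left(\frac{x-a_1(t)}{d(t)}\right),\qquad d=a_2-a_1>0,
\]
with $a_1,a_2$ Lipschitz and nondecreasing. Thus $\phi_x\ge0\ge\phi_t$. We put
$\omega=\phi_x+d^{-5}$ on $(a_1,a_2)$ and $\omega=0$ elsewhere. A function $u$
of either sign, with initial value $u_0$, is an {\em admissible solution} if:
\begin{itemize}
\item[(a)] $u$ is continuous, and $w(t)\in H^1(\R)$, $M(u(t))=M_0$ and
$H(u(t))\le H_0$ for each $t$;
\item[(b)] $u_t+J_x=0$ in distributions for some $J$ that is square integrable
on bounded sets and is given by (\ref{eq}) on the open set $\{u\ne0\}$;
\item[(c)] for every weight and all $0\le s\le t$, with $\iint$ taken over
$(s,t)\times\R$,
\end{itemize}
\begin{multline}
\frac12\int\phi u^2\Big|_s^t+(p+3)\iint\phi_xk\\
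\le\iint\left[\frac12\phi_tu^2+\left(\frac{p+1}2\phi_x
+\frac{\phi_{xxx}}{\nu^2(p+2)}\right)w^2\right], \label{mass}
\end{multline}
\begin{multline}
\int\phi e\Big|_t+\int(1-\phi)e\Big|_s
+\iint\phi_x\left(\frac12+\frac14 1_{\{u\ne0\}}\right)J^2\\
\le H_0+\iint\left(\phi_te+C_0\,\omega|u|^{2p+2}\right). \label{energy}
\end{multline}
The constant $C_0$ is fixed in (\ref{kato}) below. We shall see that (c)
follows from the local conservation laws whenever the separate terms of the
flux are square integrable. We call such solutions {\em regular}; they have
$J=0$ almost everywhere on $\{u=0\}$. Condition (b) is wider, since it also
allows a flux on the zero set.

The outcome of the collision is governed by the operator
\be
Lz=\nu^{-2}\left[-(\cos^2y\;z')'+\nu(\nu-1)z-\nu(\nu+2)\cos^2y\;z\right],
\qquad y\in I, \label{L}
\ee
which is the linearization of $u-J$ at $Q$. Let $\psi_\lambda$ be the
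Frobenius solution of $L\psi'=\lambda\psi$ with
$\psi_\lambda\sim(b-y)^\nu$ as $y\to b$. We define a profile $S$ through its
Fourier transform $\hat S(\xi)=\int e^{-i\xi x}S\,dx$ by
\be
\hat S(\xi)=\frac{D(-i\xi)}{D(i\xi)}\,\hat Q(\xi),\qquad
D(\lambda)=\lambda\psi_\lambda(0)^2
-\frac2{\nu^2}\psi_\lambda'(0)\psi_\lambda''(0). \label{S}
\ee
We prove the following statements for each $0<p\le2$. Limits as $\ep\to0$ are
uniform over all admissible solutions.

\medskip\noindent
(A) For every $\ep>0$ there is a nonnegative admissible solution defined for
all $t\ge0$.

\medskip\noindent
(B) For small $\ep$, every admissible solution has a Lipschitz center $X(t)$,
with $X(0)=0$, such that $\|u(t)-Q(\cdot-X(t))\|_2+|\dot X-1|\le C\ep$ for all
time. The area left behind the large compacton and its phase shift satisfy
\begin{gather}
\lim_{\ep\to0}\frac1\ep\left[\int u_0\,dx
-\int_{X(t)-b}^{X(t)+2\pi}u(t,x)\,dx\right]=\int_{-\infty}^{t-b}S\,dx
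\qquad(t\ge0), \label{area}\\
\lim_{t\to\infty}\lim_{\ep\to0}\frac{X(t)-t}\ep=\frac1m\left(\int Q\right)^2.
\label{shift}
\end{gather}
The profile $S$ has mass $m$, takes both signs, has unbounded support, and
satisfies $H(S)>H(Q)$.

\medskip\noindent
(C) The collision is inelastic. Every global admissible solution satisfies
\be
\liminf_{t\to\infty}\int_{x>t/2}u^2dx\ \ge\
m+\big(2[H(S)-H(Q)]-o(1)\big)\,\ep^{p+2}. \label{gain1}
\ee
If $u\ge0$, then with $S_-=\max(-S,0)$,
\be
\liminf_{t\to\infty}\int_{x>t/2}u^2dx\ \ge\
m+\left(\int S_-^2\,dx-o(1)\right)\ep^2. \label{gain2}
\ee

\medskip\noindent
(D) There is a time $T=T(p)$ such that, for small $\ep$, no nonnegative
admissible solution on $[0,T]$ has $J=0$ almost everywhere on $\{u=0\}$. In
particular, no regular solution can pass through the collision without
becoming negative.

\medskip
Statement (C) is the main result. Since $M$ is conserved, it says that the
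mass left in $x<t/2$ is eventually too small to rebuild the compacton
$\ep Q$. We first derive the local inequalities and prove (A). We then study
$D$, and after that prove (B), (C) and (D).

\bigskip
We begin with the local laws, which give a version of Kato's smoothing
estimate \cite{Kato}. Write $J=K+G$, where
\[
V=\frac{|u|^pu}{\nu^2(p+1)},\quad R=\frac p{2(p+1)}\frac{V_x^2}V,\quad
K=V_{xx}-R,\quad G=\kappa|u|^pu,
\]
and $R=0$ where $V=0$. For smooth positive solutions the local laws are
\be
(u^2/2)_t+(uJ-k-w^2/2)_x=0,\qquad
e_t=(J^2/2+JV_{xx})_x-(JV_x)_{xx}. \label{laws}
\ee
To be precise, a regular solution is a function obeying (a), with $V_{xx}$ and
$R$ square integrable on bounded sets, that satisfies $u_t+(K+G)_x=0$ and the
integrated form of (\ref{laws}) between any two times. The energy law need
only hold with $\le$. The first law gives (\ref{mass}), because
\be
uJ=\frac{(w^2)_{xx}}{\nu^2(p+2)}-(p+2)k+\kappa w^2. \label{uJ}
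\ee
This identity holds in distributions for every admissible solution. To see it,
test the formula for $w_{xx}$ in (\ref{eq}) with
$(|w|-\eta)_+\,{\rm sgn}\,w$ times a test function, and let $\eta\to0$. The
second law gives
\be
\frac d{dt}\int\phi e\le\int\phi_te-\frac12\int\phi_xJ^2-\int(\phi_xV_x)_xJ.
\label{elaw}
\ee
Hence (\ref{energy}) follows from the inequality
\be
\int(\phi_xV_x)_x(K+G)\ \ge\ \frac14\int\phi_x(K+G)^2
-C_0\int\omega|u|^{2p+2}. \label{kato}
\ee

We prove (\ref{kato}) using about $G$ only that $|G|\le C|V|$ and
$|G_x|\le C|V_x|$. Where $V\ne0$ we have
\begin{gather}
KR=\tfrac13(V_xR)_x+\tfrac{2-p}{3p}R^2,\qquad
|V_xR|={\rm sgn}V\,\left[\tfrac12(|V_x|V_x)_x-|V_x|K\right], \label{ids}\\
V_x^2\le(VV_x)_x-VK. \label{id3}
\end{gather}
The coefficient of $R^2$ is nonnegative exactly in the range $p\le2$ of
\cite{KC}. Zeros of $V$ produce no boundary terms when these are integrated.
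Indeed $R\in L^2$ forces $V_x=0$ there. Also $V_xR$ has a limit at each end of
a component of $\{V\ne0\}$, by (\ref{ids}). This limit is zero, since the
integrable function $R^2$ is a multiple of $V_xR\,(\log|V|)_x$.

Write $\phi_x=\zeta^4$ and $\ell=d^{-5/4}$, so that $|\zeta_x|\le C\ell$, and
put
\[
U=\int\zeta^4K^2,\qquad Y=\int(\zeta^4+\ell^2\zeta^2)V_x^2,\qquad
Z=\int\omega V^2 .
\]
The left side of (\ref{kato}) equals
$U+\int(\phi_xKR+\phi_{xx}V_xK-\phi_xV_xG_x)$. Using the two identities
(\ref{ids}) in turn, we find that it is at least $U-CY-C\sqrt{UY}$. From
(\ref{id3}) we get $Y\le C\sqrt{YZ}+C\sqrt{UZ}$. The left side is therefore at
least $U/2-CZ$, and (\ref{kato}) follows from $K^2\ge(K+G)^2/2-G^2$.

\bigskip
We next prove (A). As is usual for thin film equations \cite{BF}, we use an
approximation that keeps the solution positive. For $\delta>0$ let $P(u)$ be
smooth, convex and nonincreasing on $(0,\infty)$, equal to $u^{-p-2}$ near $0$
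and to $0$ for $u\ge\delta$. Put $\Pi=-P'(u)\ge0$. Let $G_\delta$ be $G$ times
a fixed smooth increasing cutoff in $u/\delta$, equal to $0$ for
$u\le2\delta$ and to $1$ for $u\ge3\delta$, and let
$F_\delta=\int_0^uG_\delta$. We take $C_0$ so that (\ref{kato}) holds for $G$
and for all $G_\delta$. Consider
\be
u_t+J_x=-\mu J_{xx},\qquad J=J_0+\Pi,\qquad J_0=K+G_\delta, \label{reg}
\ee
with $w(0)$ equal to $\delta^\kappa$ plus a mollification of $u_0^\kappa$ at
scale $\delta$. This is a quasilinear parabolic equation of fourth order, so
it has a positive local solution with $u-\delta\in H^j(\R)$ for all $j$. With
$e_\delta=k-F_\delta+P$ we have
\be
\frac d{dt}\int e_\delta=-\mu\int J_x^2,\qquad
\frac d{dt}\int(u-\delta)^2=2\mu\int u_xJ_x. \label{regcons}
\ee

Suppose that $\int(u-\delta)^2\le M_0+1$, as is true initially for small
$\delta$. Then $\sup u^{\kappa+1}\le C+C\|w_x\|_2$, and so
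$\int F_\delta\le C+C\|w_x\|_2^{2p/(p+4)}$. Hence $\sup u$, $\int k$,
$\int P$ and $\mu\iint J_x^2$ are bounded independently of $\delta$ and $\mu$.
Since $w$ is H\"older continuous with exponent $1/2$ and $P=w^{-2}$ near zero,
the bound on $\int P$ gives $u\ge c_\delta>0$.

The higher norms cannot blow up under these bounds. Apart from
$\nu^{-2}u^p\partial_x^{j+2}u$, each term of $\partial_x^jJ$ is a bounded
coefficient times either a product of at least two derivatives of total order
$j+2$, or a product of total order $j$. By interpolation with $\|u_x\|_2$ its
$L^2$ norm is at most $C(1+\|\partial_x^{j+2}u\|_2)^\vartheta$ with
$\vartheta<1$. The dissipation absorbs such terms, and the third order term,
in the $H^j$ estimate. By (\ref{regcons}), $\int(u-\delta)^2$ changes by at
most $C_\delta\sqrt{\mu t}$. So for small $\mu$ the solution exists on
$[0,1/\delta]$ with all the above bounds.

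The law (\ref{elaw}) holds for $e_\delta$, with the extra terms
\[
-\mu\int\phi J_x^2-\mu\int\left[\phi_xJ+(\phi_xV_x)_x\right]J_x
\]
on the right. For fixed $\delta$ the flux is bounded in $H^{-1}$, and
interpolation gives $\|J\|_2+\|V_{xx}\|_2\le C_\delta(1+\|J_x\|_2^{1/2})$. The
time integral of the second extra term is thus $O(C_\delta\mu^{1/4})$ for each
weight. We choose $\mu=\mu(\delta)$ so small that this, and the viscous term
in the mass law, tend to zero with $\delta$. The penalty has the good sign,
since $\int(\phi_xV_x)_x\Pi=\int\phi_xP''(u)V_xu_x\ge0$. By (\ref{kato}) we
obtain (\ref{energy}) for $e_\delta$, up to $o(1)$, with
$J^2/2+J_0^2/4$ in the third term. In particular $J$, $J_0$ and $\Pi$ are
bounded in $L^2$ on bounded sets.

The flux of $(u-\delta)^2/2$, apart from the viscous term, is
\[
(uJ_0-k-F_\delta)-\delta J_0+[(u-\delta)\Pi+P].
\]
By convexity $0\le P\le(\delta-u)\Pi$, so the last two terms tend to zero
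locally in $L^2$. This gives (\ref{mass}) up to $o(1)$. For a static weight of
large width $d$, it also shows that $\int\phi(u-\delta)^2$ changes by at most
$Ct/d+o(1)$. Hence no mass escapes to $x=\pm\infty$ in finite time.

The approximations are uniformly H\"older in $x$, and their fluxes
$J+\mu J_x$ are bounded locally in $L^2$. A subsequence therefore converges
locally uniformly to some $u\ge0$, while $w_x$ and $J$ converge weakly. For
each $t$, $u-\delta$ converges in $L^2(\R)$ and $F_\delta$ converges to
$w^2/2$ in $L^1(\R)$. On compact subsets of $\{u>0\}$ we eventually have
$\Pi=0$ and $G_\delta=G$. The formula (\ref{eq}) is linear in $w_{xx}$, so it
passes to the limit there. In all the inequalities the terms containing $k$,
$P$, $J^2$ and $J_0^2$ can be put on the smaller side with nonnegative
coefficients. Lower semicontinuity now gives (a), (b) and (c), and (A) is
proved.

\bigskip
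We turn to the function $D$. The equation
\be
Lg'=\lambda g \label{ode}
\ee
has regular singular points at $y=\pm b$, with exponents $\nu$, $0$ and
$1-\nu$ for every $\lambda$. Let $\rho$ be the distance to the edge in
question. As $\nu$ is the largest exponent,
$\psi_\lambda=\rho^\nu(1+O(\rho))$ is well defined and entire in $\lambda$.
Thus $D$ is entire and real on the real axis. Direct calculation gives
\be
LQ'=0,\qquad LQ=-pQ, \label{LQ}
\ee
so that $\psi_\lambda=Q+(\lambda/p)\int_y^bQ+O(\lambda^2)$ on $[0,b]$.

Put $[g_1,g_2]=\nu^{-2}\cos^2y\,(g_1'g_2''-g_1''g_2')$. Then
\be
[g_1,g_2]'=g_2'Lg_1'-g_1'Lg_2'. \label{lagr}
\ee
Applied to $\psi_\lambda$ and $Q$ on $(0,b)$, this gives
$\psi_\lambda'(0)=\nu\lambda\int_0^bQ'\psi_\lambda$. Since
$\psi_\lambda''(0)=-\nu+O(\lambda^2)$, we find
\be
D(\lambda)=\frac mp\lambda^2+O(\lambda^3). \label{D0}
\ee
In particular $D\not\equiv0$. The multiplier in (\ref{S}) has modulus one, so
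$S$ is a real function in $H^1(\R)$ of mass $m$.

The order of $D$ is at most $1/3$. To see this, take $|\lambda|\ge1$, put
$\beta=(|\lambda|/\rho^2)^{1/3}$, and let
$\Theta=|\psi_\lambda|+|\psi_\lambda'|/\beta+|\psi_\lambda''|/\beta^2$. In the
variable $|\lambda|\rho$, eq.~(\ref{ode}) depends analytically on the bounded
parameters $1/|\lambda|$ and $\lambda/|\lambda|$. Hence $\Theta\le C$ at
$\rho=1/|\lambda|$. For $1/|\lambda|\le\rho\le b$ we have $\beta\ge1/\rho$, and
(\ref{ode}) gives $|\Theta'|\le C\beta\Theta$. So
$\Theta\le C\exp(C|\lambda|^{1/3})$ at $y=0$.

We claim that every solution of (\ref{ode}) with $g'\in L^2(I)$ obeys
\be
D(\lambda)\,g(-b)=D(-\lambda)\,g(b). \label{transfer}
\ee
Near an edge, every solution is a combination of Frobenius series, possibly
with logarithms. Thus for any solution $\chi$, with any value of the
parameter, $\chi^{(j)}=O(\rho^{3/4-\nu-j})$. The condition $g'\in L^2$
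improves this to $g'=O(\rho^{-1/2})$ and $g''=O(\rho^{-3/2})$. It follows that
\be
\psi_\lambda\chi,\quad[\psi_\lambda-\psi_{-\lambda},\chi],\quad
\psi_\lambda[g,\chi],\quad\chi[g,\psi_\lambda]\ \longrightarrow\ 0
\qquad(y\to b). \label{small}
\ee
The reflected function $\tilde\psi_\lambda(y)=\psi_\lambda(-y)$ solves
(\ref{ode}) with $-\lambda$, and has the same properties at $-b$. By
(\ref{lagr}), $\lambda\psi_\lambda\tilde\psi_\lambda
-[\psi_\lambda,\tilde\psi_\lambda]$ is constant, and its value at $y=0$ is
$D(\lambda)$. Take $\chi=\tilde\psi_{-\lambda}$. By (\ref{small}),
$[\psi_\lambda,\chi]$ tends to $-D(\lambda)$ at $-b$ and to $-D(-\lambda)$ at
$b$. Now $g$, $\psi_\lambda$ and $\chi$ all solve (\ref{ode}), so Abel's
formula for their Wronskian says that
\[
g[\psi_\lambda,\chi]-\psi_\lambda[g,\chi]+\chi[g,\psi_\lambda]
\]
is constant. Its limits at the two edges give (\ref{transfer}).

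\bigskip
For (B) we need two variational facts. The first is a case of Sz.-Nagy's
inequality \cite{Nagy}, whose relevance to compactons is noted in \cite{GHM}.
It turns the energy-mass relation of \cite{KC} into the bound
\be
H(u)\ge-\frac m{p+2}\left(\frac{M(u)}m\right)^\kappa, \label{nagy}
\ee
with equality only for $u=\pm AQ(\cdot-x_0)$. Indeed, with $A=\max|u|$,
\[
H+\frac{A^p}2M\ \ge\ \frac1{\nu+1}\int|w_x|\sqrt{A^pu^2-w^2}\ \ge\
A^{p+2}\left(H(Q)+\frac m2\right),
\]
because $|u|$ passes from $0$ to $A$ and back, and both steps are equalities
for $AQ$. Minimizing over $A$ gives (\ref{nagy}). Equality requires $M=A^2m$
and that $|u|$ have the two flanks of $AQ$, which already carry all the mass.

The second fact is a coercivity estimate, which we obtain in the manner of
Weinstein \cite{We}. Let ${\cal E}=\{z:z\cos y\in H_0^1(I)\}$. By Hardy's
inequality ${\cal E}\subset L^2(I)$. With $v=z\cos y$,
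\[
\langle Lz,z\rangle=\nu^{-2}\int_I\left[v'^2+\nu(\nu-1)\sec^2y\;v^2
-(\nu+1)^2v^2\right].
\]
The integral is the form of a P\"oschl-Teller operator. Its eigenfunctions
are $\cos^\nu y$ times the Gegenbauer polynomials $C_j^\nu(\sin y)$, with
eigenvalues $(\nu+j)^2-(\nu+1)^2$ for $j\ge0$. So $L$ has one negative
direction, and its kernel is spanned by $Q'$. By (\ref{LQ}), $Q$ is a negative
direction, and $\int Qz=0$ means $\langle LQ,z\rangle=0$. Fix an odd
$\theta\in C_c^\infty(I)$ with $\int\theta Q'\ne0$. It follows that
$\langle Lz,z\rangle$ is positive definite, and by compactness equivalent to
$\|v\|_{H^1}^2$, on
\[
{\cal E}_0=\left\{z\in{\cal E}:\int Qz=\int\theta z=0\right\}.
\]

To pass to the nonlinear problem, let $W=Q^\kappa$ and $r=w-W$. Write
``out'' for the complement of $I$, and put
\[
N^2=\int_\R\frac{r_x^2}{(\nu+1)^2}+\int_\out u^2,\qquad e_c=e+\frac c2u^2 .
\]
We have
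\be
\sup_\out|u|^{\kappa+1}\le CN^2,\qquad\|u-Q\|_2\le CN. \label{hardy}
\ee
The first bound comes from integrating $|uw_x|$. For the second, use
$|u-Q|^2\le C\min(|r|^{2/\kappa},r^2/\rho^2)$ on each half of $I$. Split $r$
into its edge value $r_0$ and a remainder. Hardy's inequality controls the
remainder, and $r_0$ contributes at most $C|r_0|^{1+1/\kappa}\le CN^2$.

Since $(\nu+1)^{-2}W''+W=W^{2/\kappa-1}/\kappa$ on $I$ and $W'(\pm b)=0$,
\be
{\cal B}(u):=2\int_I[e_1(u)-e_1(Q)]
=\int_I\left[\frac{r_x^2}{(\nu+1)^2}-r^2+B\right], \label{B}
\ee
where $B=|W+r|^{2/\kappa}-W^{2/\kappa}-(2/\kappa)W^{2/\kappa-1}r$. As
$2/\kappa\ge1$, we have $B\ge0$. Consider a sequence with $N=O(\eta)$,
$\eta\to0$, along which $(u-Q)/\eta\to z$ weakly in $L^2$. Then
$r/\eta\to\kappa z\cos y$ weakly in $H^1(I)$ and uniformly. By (\ref{hardy}),
$r(\pm b)=o(\eta)$ and $\int_\out w^2=o(\eta^2)$. Hence $z\in{\cal E}$, and
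Fatou's lemma applied to $B$ gives
\be
\liminf\eta^{-2}{\cal B}(u)\ge\langle Lz,z\rangle. \label{fatou}
\ee

Now let $M(u)=M_0$ and $H(u)\le H_0$, with $\ep\le1$. Then $u$ is bounded, as
in the proof of (A), and
\be
{\cal B}(u)+\int_\out(2k+u^2-w^2)\le m\ep^2. \label{budget}
\ee
In particular $N^2\le m\ep^2+\|r\|_2^2\le m\ep^2+C\|u-Q\|_2^2$. We claim that
$N\le C\ep$ if $\|u-Q\|_2$ is small and $\int\theta u=0$. If not, there is a
sequence with $N\to0$ and $\ep/N\to0$, and we take $\eta=N$. The limit $z$
lies in ${\cal E}_0$, since $2\int Q(u-Q)=m\ep^2-\|u-Q\|_2^2$. By
(\ref{fatou}) and (\ref{budget}), $z=0$ on $I$. Then $\|r\|_2=o(N)$, which
contradicts $N^2\le m\ep^2+\|r\|_2^2$.

\bigskip
We can now prove (B). By (a), an admissible solution is continuous in time
with values in $L^2$. The implicit function theorem defines $X(t)$ by
$\int\theta(y)u(t,X+y)\,dy=0$. The claim just proved and continuity show that
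$X$ is defined, with $N\le C\ep$, for all time. From here on $y=x-X(t)$, and
``out'' refers to this frame. By (\ref{hardy}), uniformly in time,
\be
\int_\out(u^2+k)\le C\ep^2,\qquad\int_\out w^2=o(\ep^2),\qquad
\int_\out|u|^{2p+2}=o(\ep^{p+2}). \label{outer}
\ee
For the last bound note that $\sup_\out|u|^{2p}\le C\ep^{8p/(p+4)}$ and $p<4$.
When tested against a function in $C_c^\infty(I)$, $u-J$ is a smooth function
of $w\in H^1$ near $W$, and it vanishes at $W$. Differentiating the equation
for $X$ therefore gives $|\dot X-1|\le C\ep$.

Continue $u$ to $t<0$ by the exact solution, with $X=t$, and put
\[
z_\ep=\frac{u-Q(y)}\ep,\qquad g_\ep=\frac{u-J}\ep,\qquad
\sigma_\ep=\frac{\dot X-1}\ep .
\]
In the variables $(t,y)$ we have
$\partial_tz_\ep=\partial_y(g_\ep+\sigma_\ep u)$ on the whole line. Take any
sequence of admissible solutions with $\ep\to0$. Along a subsequence,
$z_\ep\to z$ and $\sigma_\ep\to\sigma$ in the weak-star sense in
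$L^\infty_tL^2_y$ and $L^\infty_t$. On $I$ the limit $z$ is bounded in
${\cal E}_0$, and $g_\ep\to Lz$. Since $\partial_yg_\ep$ converges on the
whole line, $g_\ep$ converges there to a distribution $g$, and
\be
z_t=g_y+\sigma Q'\quad\hbox{on }\R,\qquad g=Lz\quad\hbox{on }I. \label{lin}
\ee
After mollification in time, $g$ is locally $H^1$ in $y$. So $g(\cdot,y)$ is a
distribution in $t$ that depends continuously on $y$, even across the edges.

Ahead of the compacton, use (\ref{energy}) with $s=0$ and with $a_1-X$ and
$a_2-X$ constants greater than $b$. Initially $\int\phi e=O(\ep^{p+2})$. By
(\ref{outer}), $\iint\phi_xJ^2=o(\ep^2)$ on bounded time intervals. Thus $g=z$
and $z_t=z_y$ for $y>b$, which gives $z=Q(y+t-\pi)$ there. We set
\[
f(t)=g(t,b)=Q(t-b),\qquad h(t)=g(t,-b).
\]

If (\ref{lin}) is mollified in time, then $g\in H^1(I)$, and $\int_IgQ'=0$ by
(\ref{LQ}). Hence $\frac d{dt}\langle Lz,z\rangle=2\int_Igg_y=f^2-h^2$ for the
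mollified functions. We apply this to differences of mollifications, and
recall that $z=0$ on $I$ for $t<0$. It follows that $h\in L^2$, that $z$ is
continuous in time with values in ${\cal E}_0$, and that
\be
\langle Lz,z\rangle(t)=\int_0^t(f^2-h^2). \label{linen}
\ee
The same identity shows that $f$ determines $z$ on $I$, $h$ and $\sigma$
uniquely on any interval $[0,T)$. They are therefore the same for all
sequences, and by (A) they are defined for all time. Also $z_\ep(t)\to z(t)$
weakly in $L^2(-b,\infty)$ for each $t$. This is because $z_\ep$, tested
inside $I$ or inside $(b,\infty)$, is equicontinuous in time.

Take the Laplace transform of (\ref{lin}) on $I$, with ${\rm Re}\,\lambda>0$,
and apply $L$. The transform of $g$ solves (\ref{ode}) and has its derivative
in $L^2(I)$. So (\ref{transfer}) relates the transforms of $h$ and $f$.
Letting $\lambda$ tend to the imaginary axis we obtain
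\be
h(t)=S(t-b). \label{h}
\ee
Integrating (\ref{lin}) over $(-b,2\pi)$ gives (\ref{area}). Since
$\int h^2=\int f^2=m$, eq.~(\ref{linen}) shows that $z(t)\to0$ in ${\cal E}$
as $t\to\infty$. With $\Xi=\int_{-b}^yQ$, and $\int_IgQ=-p\int zQ=0$, we find
\[
\frac d{dt}\int_Iz\,\Xi=f\int Q-m\sigma .
\]
Integration in time gives (\ref{shift}).

Suppose that $S$ had bounded support, so that $\hat S$ is entire. By Cauchy's
formula
\[
\hat Q(\xi)=\frac{\pi\,2^{-\nu}\,\Gamma(\nu+1)}
{\Gamma(1+\frac{\nu+\xi}2)\,\Gamma(1+\frac{\nu-\xi}2)},
\]
all zeros of $\hat Q$ are real. The multiplier $\hat S/\hat Q$ then has no
poles off the real axis, and it has modulus one on that axis. Thus
$D(-\lambda)/D(\lambda)$ is entire, and by $\lambda\to-\lambda$ so is its
reciprocal. Since $D$ has order less than one, Hadamard's theorem and
(\ref{D0}) give $D(-\lambda)=D(\lambda)$, that is $h=f$. By (\ref{linen}), $z$
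and $g$ then vanish on $I$. This contradicts $g(t,b)=f\not\equiv0$.

So the support of $S$ is unbounded, and (\ref{nagy}) gives $H(S)>H(Q)$. On the
other hand $|\hat S|=|\hat Q|$, so
\[
\int S(x)S(x+a)\,dx=\int Q(x)Q(x+a)\,dx=0\qquad(|a|\ge\pi).
\]
A continuous function of one sign with this property has bounded support.
Hence $S$ takes both signs, and (B) is proved.

We record one consequence for later use. Since
$\int_b^\infty z(t)^2dy=\int_t^\infty f^2$, eqs.~(\ref{fatou}) and
(\ref{linen}) give, for each $t$,
\be
\liminf_{\ep\to0}\ \ep^{-2}\left[{\cal B}(u(t))+\int_{y>b}u^2\right]
\ \ge\ m-\int_0^th^2. \label{lower}
\ee

\bigskip
To prove (C) we must control an infinite time interval with errors smaller
than $\ep^{p+2}$, the size of the energy of the small compacton. We use almost
monotone localized functionals, an idea of Martel and Merle (see \cite{MM}),
together with the following weighted inequality.

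Every unit interval behind the compacton contains a point $x_*$ where
$|u|\le C\ep$. Let $\chi\ge0$ be bounded, and monotone on every interval of
length one. For all sufficiently large $A$,
\be
\int_{-\infty}^{x_*}\chi w^2\le\frac C{A^4}\int_{-\infty}^{x_*}\chi k
+\int_{-\infty}^{x_*}\chi\min(|u|,2A\ep)^pu^2. \label{poin}
\ee
Indeed, by (\ref{outer}) each component of $\{x<x_*:|u|>A\ep\}$ has length at
most $CA^{-2}\le1$. The function $v=|w|-(A\ep)^\kappa$ vanishes at both of its
ends. Integrating $v_x$ from the end where $\chi$ is larger gives
$\int\chi v^2\le CA^{-4}\int\chi k$ on the component. Since $|w|\le2v$ where
$|u|>2A\ep$, (\ref{poin}) follows.

Let $\gamma=\gamma_0\ep^p$, with $\gamma_0$ a large constant, and add $\gamma$
times (\ref{mass}) to (\ref{energy}). We get
\be
\int\phi e_\gamma\Big|_t+\int(1-\phi)e_\gamma\Big|_s+\frac12\iint\phi_xJ^2
\le H_0+\frac\gamma2M_0+\int_s^t{\cal R}, \label{mono}
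\ee
\[
{\cal R}=\int(\phi_te_\gamma+C\phi_xw^2)
+C\int_{a_1}^{a_2}\left(\gamma d^{-3}w^2+d^{-5}|u|^{2p+2}\right).
\]
If $a_2\le X-b$ and $d$ is bounded below, then ${\cal R}\le o(\ep^2)$ by
(\ref{outer}). Call a weight {\em spreading} at a given time if
\[
\dot a_1=2/3,\qquad\dot a_2=3/4,\qquad d\ge3,\qquad a_2\le X-b-1 .
\]
Then $\frac23\phi_x\le-\phi_t\le\frac34\phi_x$, and (\ref{poin}) applies to
$\chi=\phi_x$, $\phi$ and $1-\phi$. We fix $A$, and then $\gamma_0$, so large
that the first integral in ${\cal R}$ is nonpositive and
$\int_{-\infty}^{x_*}\phi e_\gamma\ge0$. By (\ref{outer}), a spreading weight
has
\be
{\cal R}\le d^{-3}\,o(\ep^{p+2}), \label{err}
\ee
and $d^{-3}$ is integrable in time.

Next we convert a loss of energy into a gain of mass. Let $\Psi(M)$ be the
right side of (\ref{nagy}) plus $\gamma M/2$. Suppose that, for all large $t$,
$\phi$ is spreading and
\be
\int\phi e_\gamma\Big|_t\le\Psi(m)-\Delta,\qquad\Delta>0. \label{deficit}
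\ee
The gap between $a_2$ and $X-b$ grows without bound, so we can choose $x_*$ in
it with $u(t,x_*)\to0$ as $t\to\infty$. Keep $w$ to the right of $x_*$ and
continue it linearly to zero over a unit interval on the left. Then
(\ref{nagy}) gives $\limsup_t\Psi(M_*)\le\Psi(m)-\Delta$, where
$M_*=\int_{x_*}^\infty u^2=m+O(\ep)$. In this range $\Psi'=-1/2+o(1)$, and so
\be
\liminf_{t\to\infty}\int_{x>t/2}u^2\ge m+(2-o(1))\Delta. \label{convert}
\ee

It is enough to prove (\ref{gain1}) and (\ref{gain2}) along a subsequence of
an arbitrary sequence of solutions. Take a weight with $a_1-X$ and $a_2-X$
equal to constants less than $-b$ up to a time $T$, and with slopes $2/3$ and
$3/4$ afterwards. It is spreading after a time independent of $\ep$. Then
(\ref{mono}) with $s=0$ gives the inequality (\ref{deficit}) with
\be
\Delta=\frac12\int_0^T\!\!\int\phi_xJ^2-o(\ep^2). \label{caseA}
\ee

Let $\phi^\eta$ be this weight with the constants $-b-2\eta$ and $-b-\eta$. By
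the continuity of $g$ across the edge,
\be
\lim_{\eta\to0}\lim_{\ep\to0}\int\phi^\eta_x\,\frac{u-J}\ep\,dx=h
\quad\hbox{in distributions on }(0,T). \label{trace}
\ee
If $u\ge0$, then $J\ge-(u-J)$. Testing (\ref{trace}) with nonnegative
functions of time and using the Schwarz inequality, we obtain
\be
\liminf_{\eta\to0}\liminf_{\ep\to0}\ \ep^{-2}\int_0^T\!\!\int\phi_x^\eta J^2
\ \ge\ \int_0^Th_-^2. \label{neg}
\ee
As $T$ is arbitrary, (\ref{h}), (\ref{convert}) and (\ref{caseA}) give
(\ref{gain2}).

For a solution of arbitrary sign there are two cases. Suppose first that
$J/\ep$ does not tend to zero in $L^2$ on some compact subset of
$\{t\ge0,\ y<-b\}$. Then (\ref{caseA}) gives a gain of order $\ep^2$ along a
subsequence, which is more than (\ref{gain1}) requires.

In the remaining case $g=z$ and $z_t=z_y$ for $y<-b$. Hence $z=S(y+t)$ there,
and $z_\ep(t)$ converges weakly to it for each $t$. By (\ref{budget}) and
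(\ref{lower}),
\[
\limsup_{\ep\to0}\int_{y<-b}z_\ep^2\le\int_0^th^2=\int_{y<-b}z^2,
\]
so the convergence is strong in $L^2$. Now take $a_1=2t/3$ and $a_2=3t/4$ for
$t\ge s$, where $s$ is large and fixed. Since
$e_\gamma(u)=\ep^{p+2}e_{\gamma_0}(u/\ep)$, we have at time $s$
\[
\liminf_{\ep\to0}\ \ep^{-p-2}\int(1-\phi)e_\gamma(u)\ \ge\
\int(1-\phi)e_{\gamma_0}(S).
\]
Here we used (\ref{poin}) with $\chi=1-\phi$, then the strong convergence and
the lower semicontinuity of $\int\chi k$, and lastly let $A\to\infty$. As
$s\to\infty$ the right side tends to $H(S)+\gamma_0m/2$. By (\ref{data}),
\[
H_0+\gamma M_0/2=\Psi(m)+\ep^{p+2}\left(H(Q)+\gamma_0m/2\right).
\]
So (\ref{mono}) and (\ref{err}) give (\ref{deficit}) with
$\Delta=c\,\ep^{p+2}$, for any $0<c<H(S)-H(Q)$ and small $\ep$. This proves
(\ref{gain1}), and with it (C).

\bigskip
To prove (D), choose $t<T$ with $\int_0^th_-^2>0$. Suppose that there is a
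sequence of nonnegative solutions on $[0,T]$, with $\ep\to0$, whose fluxes
vanish on their zero sets. Add (\ref{mass}) and (\ref{energy}) for
$\phi=\phi^\eta$ and $s=0$. Since $\phi_t=-(1+O(\ep))\phi_x$,
eq.~(\ref{outer}) gives
\[
\int\phi e_1\Big|_t+\iint\phi_x\left[\frac34J^2+(p+4)k+\frac12u^2\right]
\le H_0+\frac12M_0+o(\ep^2).
\]
By (\ref{uJ}), $\iint\phi_xuJ=-(p+2)\iint\phi_xk+o(\ep^2)$. Together with
(\ref{lower}) this yields
\[
\limsup_{\ep\to0}\ \ep^{-2}\iint\phi_x^\eta\left[(u-J)^2+\frac12J^2\right]
\le\int_0^th^2 .
\]
By (\ref{trace}) and (\ref{neg}), the lower limit of the left side as
$\eta\to0$ is at least $\int_0^t(h^2+\frac12h_-^2)$. This contradiction proves
(D).

\bigskip
Finally, we mention what remains open. By (D), for small $\ep$ the solutions
of (A) must carry a flux on their zero set. We have not shown that
sign-changing solutions without such a flux exist, although (B) and (C) apply
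to any admissible one. Nor does the method reach compactons of comparable
amplitude. The sign change of $S$ is in qualitative agreement with the ripples
reported in \cite{RH,MCCS}. We expect a formula like (\ref{S}) for the
$K(n,n)$ equations of Rosenau and Hyman, whose compactons also share a common
width, but those equations lack the Hamiltonian on which our estimates rest.

\end{document}
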